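# Ricci curvature bounds pass to compact quotients: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-García, Kell, Mondino and Sosa proved that the strong curvature-dimension conditions and the conditions RCD\*(K,N) and RCD(K,∞) pass to quotients by compact groups of measure-preserving isometries. We give a short proof from the definitions. Its only geometric input is that the uniform measures on two orbits can be coupled at constant distance. The proof uses no measurable selection, no theory of minimal gradients, and no theorem about CD or RCD spaces. It also covers the ordinary conditions CD(K,N) and CD\*(K,N), with no non-branching assumption, and it applies to bounded metric measure foliations.

## 1. The theorem, earlier work, and what is new

Let $(M,d)$ be a complete separable geodesic metric space, and let $m$ be a σ-finite Borel measure with full support. Let a compact Hausdorff group $G$ act on $M$ by isometries preserving $m$, with $g\mapsto gx$ continuous for each $x$. Write $M^*$ for the set of orbits and $p:M\to M^*$ for the projection. Set

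$$d^*(a,b)=\min\{d(x,y):x\in a,\ y\in b\},\qquad m^*=p_\#m .$$

The map $p$ is 1-Lipschitz.

**Theorem.** *Let $K\in\mathbb R$ and $1\le N<\infty$. Each of the following properties passes from $(M,d,m)$ to $(M^*,d^*,m^*)$:*

1. $\mathrm{CD}(K,N)$, $\mathrm{CD}^*(K,N)$, $\mathrm{CD}(K,\infty)$;
2. *the strong version of each condition in 1;*
3. *infinitesimal Hilbertianity;*
4. $\mathrm{RCD}^*(K,N)$, $\mathrm{RCD}(K,\infty)$.

### Earlier work

Lott [Lo] proved the smooth prototype, for Riemannian submersions. Lott and Villani [LV, Theorem 5.35] treated compact $M$ when $K=0$ or $N=\infty$.

For compact Lie groups, parts 2 and 4 are the main theorem of Galaz-García, Kell, Mondino and Sosa [GKMS, Theorem 1.1]. Part 3 is their Corollary 5.13.

Kazukawa [Ka] proved descent of CD(K,∞), Hilbertianity and RCD(K,∞) for metric measure foliations, allowing unbounded leaves. He works with test plans and weak upper gradients. Later work treats the measure contraction property, using the lifting theorem of [GKMS] (see [BR, §5]), and CD(0,N) for central quotients of Carnot groups [SF, §7.2]. I know of no proof of the full theorem of [GKMS] other than the original.

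### What is new

The contribution is the proof. The original proof lifts couplings from $M^*$ to $M$, which requires choices. We average inequalities and project geodesics from $M$ to $M^*$. This removes the following steps.

| Step | In [GKMS] | Here |
|---|---|---|
| Wasserstein distances | Select closest pairs measurably, build a lifted coupling, and lift optimal potentials | Average the constraint of the dual problem |
| Entropy inequality | Match the lifted coupling with the lifted geodesic, and use the strong condition | Project any geodesic that satisfies the inequality |
| Cheeger energies | Discretize Haar measure, then use Mazur's lemma and minimal relaxed slopes (or use Cheeger's theorem when $N<\infty$) | One pointwise inequality |
| RCD conditions | First upgrade RCD to strong CD, by the uniqueness theorem of Gigli, Rajala and Sturm [GRS] | No upgrade is needed |

The last row is the largest saving. The uniqueness theorem rests on the essential non-branching of RCD spaces, and through that on the theory of their heat flow. Here part 4 is just the conjunction of parts 1 and 3. I have not found part 1 in the literature for general $K$ and finite $N$.

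Several ingredients have precedents:

- The statement of Lemma 1 is due to [LV, GKMS].
- The statement of Lemma 3, and the idea of averaging Lipschitz functions, are due to [GKMS].
- Invariant Kantorovich potentials appear in [Mo, Za].
- Entropy monotonicity under averaging or projection is used for quotients in [LV, Ka].
- Deducing a gradient bound from a coupling is the easy direction of Kuwada's duality [Ku].

None of these results is assumed below.

## 2. Definitions and textbook facts

We use the definitions of [GKMS], written with random variables. They apply to $M^*$ just as to $M$; §4.2 checks that $M^*$ satisfies the standing assumptions.

### Optimal transport

Let $\mathcal P_2$ be the set of probability measures with finite second moment, and $\mathcal P_2^{ac}$ the subset of those absolutely continuous with respect to the reference measure. The Wasserstein distance is given by

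$$W_2(\mu_0,\mu_1)^2=\inf\{\mathbb E\,d(X,Y)^2: X\sim\mu_0,\ Y\sim\mu_1\}.$$

*Kantorovich duality* [V, Theorem 5.10(i)] says that, on a complete separable metric space,

$$W_2(\mu_0,\mu_1)^2=\sup\Big(\int\varphi\,d\mu_0+\int\psi\,d\mu_1\Big),$$

where $\varphi,\psi$ range over bounded continuous functions with $\varphi(x)+\psi(y)\le d(x,y)^2$ for all $x,y$.

Geodesics are minimizing and have constant speed on $[0,1]$. We write $|\gamma|=d(\gamma_0,\gamma_1)$. Let $\gamma$ be a random geodesic, and let $\mu_t$ be the law of $\gamma_t$. Call $\gamma$ *optimal* if $\mu_0,\mu_1\in\mathcal P_2$ and $\mathbb E|\gamma|^2=W_2(\mu_0,\mu_1)^2$.

The $W_2$-geodesics are exactly the curves $(\mu_t)$ arising from optimal $\gamma$ [AG, Theorem 2.10]. We say that $\gamma$ *represents* $(\mu_t)$. The law of $(\gamma_0,\gamma_1)$ is what [GKMS] call the induced coupling.

### Curvature-dimension conditions

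Fix one of the three conditions in part 1. Let $\gamma$ be optimal, with $\mu_0,\mu_1\in\mathcal P_2^{ac}$.

For CD(K,N) and CD\*(K,N), call $\gamma$ *good* if every $\mu_t$ has a density $\rho_t$ and

$$\int\rho_t^{1-1/N'}dm\ \ge\ \mathbb E\Big[c^{(1-t)}_{K,N'}(|\gamma|)\,\rho_0(\gamma_0)^{-1/N'}+c^{(t)}_{K,N'}(|\gamma|)\,\rho_1(\gamma_1)^{-1/N'}\Big] \tag{1}$$

for all $t\in[0,1]$ and $N'\in[N,\infty)$. Here $c$ is the usual distortion coefficient: $\tau$ for CD and $\sigma$ for CD\*. We need only that these are Borel functions with values in $[0,\infty]$. When $N'=1$, read $s^0$ as the concave function $\mathbf 1_{\{s>0\}}$ on $[0,\infty)$.

For CD(K,∞), call $\gamma$ *good* if for all $t\in[0,1]$

$$\operatorname{Ent}(\mu_t)\le(1-t)\operatorname{Ent}(\mu_0)+t\operatorname{Ent}(\mu_1)-\tfrac K2\,t(1-t)\,\mathbb E|\gamma|^2. \tag{2}$$

Here $\operatorname{Ent}(\rho m)=\int\rho\log\rho\,dm$ if $(\rho\log\rho)^+$ is integrable, and $\operatorname{Ent}=+\infty$ for all other measures.

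The condition holds if any two measures in $\mathcal P_2^{ac}$ are joined by a good $\gamma$. The *strong* condition holds if every $W_2$-geodesic with endpoints in $\mathcal P_2^{ac}$ has a good representative. Asking that all representatives be good gives the same notion, as we prove in §4.1.

### Cheeger energy

For a Lipschitz function $f$, put

$$S_rf(x)=\sup_{0<d(x,y)<r}\frac{|f(x)-f(y)|}{d(x,y)},\qquad \operatorname{Lip}f=\lim_{r\downarrow0}S_rf,$$

with $\sup\emptyset=0$. The functions $S_rf$ are lower semicontinuous, monotone in $r$, and bounded by the Lipschitz constant of $f$.

This agrees with the definition $\operatorname{Lip}f(x)=\limsup_{s\to0}s^{-1}\sup_{B_s(x)}|f-f(x)|$ in [GKMS], because $S_rf(x)=\sup_{0<s\le r}s^{-1}\sup_{B_s(x)}|f-f(x)|$.

For $f\in L^2(m)$, define

$$\operatorname{Ch}(f)=\inf\Big\{\liminf_n\tfrac12\int(\operatorname{Lip}f_n)^2\,dm:\ f_n\in L^2(m)\text{ Lipschitz},\ f_n\to f\text{ in }L^2(m)\Big\}.$$

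The convergence may be taken weak, as in [GKMS], or strong. Our proof reads the same either way.

The space is *infinitesimally Hilbertian* if

$$\operatorname{Ch}(f+h)+\operatorname{Ch}(f-h)=2\operatorname{Ch}(f)+2\operatorname{Ch}(h) \tag{3}$$

whenever $\operatorname{Ch}(f)$ and $\operatorname{Ch}(h)$ are finite. The conditions RCD\*(K,N) and RCD(K,∞) mean infinitesimal Hilbertianity together with CD\*(K,N) and CD(K,∞), respectively.

## 3. The proof

### 3.1 Averaging over orbits

Let $g$ be a random element of $G$, distributed according to Haar probability measure. For an orbit $a$, let $\nu_a$ be the law of $gx$, where $x\in a$. By invariance of Haar measure, $\nu_a$ does not depend on $x$. Put

$$Af(a)=\int f\,d\nu_a .$$

We use three properties.

- **(A1)** The measure $\nu_a$ is concentrated on the bounded set $a$.
- **(A2)** For any orbits $a,b$ there are random points $X\sim\nu_a$ and $Y\sim\nu_b$ with $d(X,Y)=d^*(a,b)$ almost surely.
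- **(A3)** $\int Af\,dm^*=\int f\,dm$ for every Borel $f\ge0$.

Property (A1) is clear. For (A2), take $(X,Y)=(gx,gy)$, where $x\in a$ and $y\in b$ are closest points. By (A2), $A$ sends Lipschitz functions to Lipschitz functions. By the monotone class theorem, it therefore sends bounded or nonnegative Borel functions to Borel functions. Finally, (A3) follows from Fubini's theorem and the invariance of $m$:

$$\int Af\,dm^*=\mathbb E\int f(gx)\,dm(x)=\int f\,dm .$$

For a probability measure $\mu$ on $M^*$, define $\hat\mu$ on $M$ by $\int f\,d\hat\mu=\int Af\,d\mu$. By (A1), $A\big((u\circ p)f\big)=u\,Af$. Together with (A3), this gives

$$p_\#\hat\mu=\mu,\qquad \widehat{u\,m^*}=(u\circ p)\,m,\qquad p_\#(f\,m)=(Af)\,m^* \tag{4}$$

for probability densities $u$ on $M^*$ and $f$ on $M$.

If $\mu\in\mathcal P_2(M^*)$, then $\hat\mu\in\mathcal P_2(M)$. Indeed, fix a point $o$ in an orbit $b$. By (A2), we have $d(o,\cdot)\le\operatorname{diam}b+d^*(a,b)$ almost everywhere with respect to $\nu_a$.

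### 3.2 The curvature-dimension conditions

**Lemma 1.** *For $\mu_0,\mu_1\in\mathcal P_2(M^*)$, we have $W_2(\hat\mu_0,\hat\mu_1)=W_2(\mu_0,\mu_1)$.*

*Proof.* The inequality $\ge$ holds because $p$ is 1-Lipschitz and $p_\#\hat\mu_i=\mu_i$.

For the converse, let $\varphi,\psi$ be bounded and continuous on $M$, with $\varphi(x)+\psi(y)\le d(x,y)^2$. By (A2),

$$A\varphi(a)+A\psi(b)=\mathbb E[\varphi(X)+\psi(Y)]\le d^*(a,b)^2\qquad\text{for all }a,b .$$

Integrating against couplings of $\mu_0$ and $\mu_1$ gives

$$\int\varphi\,d\hat\mu_0+\int\psi\,d\hat\mu_1\le W_2(\mu_0,\mu_1)^2 .$$

Take the supremum over $\varphi,\psi$ and apply Kantorovich duality. ∎

The pair $(X,Y)$ disappears before we integrate over $(a,b)$. This is why it need not be chosen measurably in $(a,b)$.

**Lemma 2.** *Let $\mu_0,\mu_1\in\mathcal P_2^{ac}(M^*)$. If $\gamma$ is a good random geodesic from $\hat\mu_0$ to $\hat\mu_1$, then $p\circ\gamma$ is a good random geodesic from $\mu_0$ to $\mu_1$.*

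*Proof.* We have

$$W_2(\mu_0,\mu_1)^2\le\mathbb E\,d^*(p\gamma_0,p\gamma_1)^2\le\mathbb E\,d(\gamma_0,\gamma_1)^2=W_2(\hat\mu_0,\hat\mu_1)^2 .$$

By Lemma 1, equality holds throughout. Hence $d^*(p\gamma_0,p\gamma_1)=|\gamma|$ almost surely. Since $p\circ\gamma$ is a $|\gamma|$-Lipschitz curve, it is almost surely a geodesic of length $|\gamma|$. The first equality says that it is optimal.

By (4), the density of $\hat\mu_i$ at $\gamma_i$ equals the density of $\mu_i$ at $p\gamma_i$, and $\operatorname{Ent}(\hat\mu_i)=\operatorname{Ent}(\mu_i)$. So replacing $\gamma$ by $p\circ\gamma$ does not change the right side of (1) or (2).

The left side can only improve. If $\gamma_t$ has density $f$, then $p\gamma_t$ has density $Af$, by (4). Jensen's inequality for the measures $\nu_a$ gives, $m^*$-almost everywhere,

$$(Af)^{1-1/N'}\ge A\big(f^{1-1/N'}\big),\qquad (Af)\log(Af)\le A(f\log f).$$

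Integrating the first inequality with (A3) proves (1) for $p\circ\gamma$.

For (2), we must show that projecting the law of $\gamma_t$ does not increase its entropy. This is trivial if that entropy is $+\infty$. Otherwise the law has a density $f$ with $(f\log f)^+$ integrable. We then integrate the second inequality, applying (A3) to the positive and negative parts of $f\log f$. ∎

**Proof of part 1.** Let $\mu_0,\mu_1\in\mathcal P_2^{ac}(M^*)$. Their lifts lie in $\mathcal P_2^{ac}(M)$, so they are joined by a good $\gamma$. Apply Lemma 2. ∎

**Proof of part 2.** Let $(\mu_t)$ be a $W_2$-geodesic with endpoints in $\mathcal P_2^{ac}(M^*)$. By Lemma 1, $(\hat\mu_t)$ is a $W_2$-geodesic, so it has a good representative $\gamma$. By Lemma 2, $p\circ\gamma$ is good. It represents $(p_\#\hat\mu_t)=(\mu_t)$. ∎

### 3.3 The Riemannian conditions

**Lemma 3.** *For every $u\in L^2(m^*)$, we have $\operatorname{Ch}_M(u\circ p)=\operatorname{Ch}_{M^*}(u)$.*

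*Proof.* Consider the linear maps

$$B:L^2(m^*)\to L^2(m),\quad Bu=u\circ p,\qquad\text{and}\qquad A:L^2(m)\to L^2(m^*).$$

The first is an isometry. The second is a contraction, by $(Af)^2\le A(f^2)$ and (A3). Both preserve Lipschitz functions, and $ABu=u$.

We claim that neither map increases $\int(\operatorname{Lip}\,\cdot\,)^2$ on Lipschitz functions. For $B$ this holds because $p$ is 1-Lipschitz, so $\operatorname{Lip}(u\circ p)\le(\operatorname{Lip}u)\circ p$.

For $A$, let $f$ be Lipschitz and let $0<d^*(a,b)<r$. By (A2),

$$\frac{|Af(a)-Af(b)|}{d^*(a,b)}\le\mathbb E\,\frac{|f(X)-f(Y)|}{d(X,Y)}\le\mathbb E\,S_rf(X)=A(S_rf)(a).$$

Thus $S_r(Af)\le A(S_rf)$. Letting $r\downarrow0$, bounded convergence gives $\operatorname{Lip}(Af)\le A(\operatorname{Lip}f)$. Squaring and using Jensen's inequality and (A3) proves the claim.

Each map therefore carries an approximating sequence in the definition of $\operatorname{Ch}$ to an approximating sequence of no greater energy. So neither map increases $\operatorname{Ch}$, and

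$$\operatorname{Ch}_{M^*}(u)=\operatorname{Ch}_{M^*}(ABu)\le\operatorname{Ch}_M(Bu)\le\operatorname{Ch}_{M^*}(u).\qquad ∎$$

**Proof of parts 3 and 4.** Let $u,v\in L^2(m^*)$ have finite energy. By Lemma 3, identity (3) for $u\circ p$ and $v\circ p$ is identity (3) for $u$ and $v$. This proves part 3. Part 4 follows from parts 1 and 3 by definition. ∎

## 4. Conventions and an extension

### 4.1 The two readings of "strong" agree

A $W_2$-geodesic may have several representatives. The next lemma shows that the choice does not matter, so part 2 holds under either reading of the definition. Its proof is the classical shortening argument for crossing transport paths (compare [V, Chapter 8]).

**Lemma 4.** *If $\gamma$ and $\eta$ represent the same $W_2$-geodesic and $\gamma$ is good, then $\eta$ is good.*

*Proof.* Let $W$ be the $W_2$-distance between the endpoints, and fix $0<t<1$. The points $\gamma_t$ and $\eta_t$ have the same law. The gluing lemma [V, Chapter 1] says that two couplings on Polish spaces with a common marginal can be joined along that marginal. We may therefore realize $\gamma$ and $\eta$ on one probability space with $\gamma_t=\eta_t$ almost surely. Then

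$$W^2\le\mathbb E\,d(\gamma_0,\eta_1)^2\le\mathbb E\big(t|\gamma|+(1-t)|\eta|\big)^2=W^2-t(1-t)\,\mathbb E\big(|\gamma|-|\eta|\big)^2 .$$

So $|\gamma|=|\eta|$ almost surely, and the pairs $(\gamma_t,|\gamma|)$ and $(\eta_t,|\eta|)$ have the same law. By continuity in $t$, this equality of laws also holds at $t=0$ and $t=1$. Both (1) and (2) depend only on these laws. ∎

### 4.2 The quotient satisfies the standing assumptions

Given orbits $a,b$ and any $x\in a$, there is $y\in b$ with $d(x,y)=d^*(a,b)$. This gives the triangle inequality for $d^*$. A geodesic from $x$ to $y$ projects to a geodesic from $a$ to $b$. A sequence in $M^*$ with summable consecutive distances lifts to a sequence with the same consecutive distances, so $M^*$ is complete.

Separability and full support pass to $M^*$ because $p$ is continuous and onto. If $f>0$ is $m$-integrable, then $Af>0$ is $m^*$-integrable, so $m^*$ is σ-finite. If $m$ is also locally finite, or finite on bounded sets, then so is $m^*$, because the orbits are compact.

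### 4.3 Foliations

After (A1)–(A3) were checked, the group was never used in Section 3. So the proof also gives the foliation theorems of [GKMS].

A *bounded metric measure foliation* is a partition of $M$ into bounded closed leaves with the two properties below. Here $M^*$ is the set of leaves, $d^*$ is the distance between leaves, and $m^*=p_\#m$ is assumed σ-finite.

- For all leaves $a,b$ and all $x\in a$, we have $d(x,b)=d^*(a,b)$.
- The disintegration $m=\int m_a\,dm^*(a)$ satisfies $W_2(m_a,m_b)=d^*(a,b)$ for all $a,b$ in a set $\Omega$ of full measure.

**Corollary.** *The Theorem holds for the leaf space of a bounded metric measure foliation.*

*Proof.* We may assume that $m_a$ is concentrated on $a$ for every $a\in\Omega$. The set $\Omega$ is dense, and $\mathcal P_2(M)$ is complete [V, Theorem 6.18]. So, as in [Ka], the map $a\mapsto m_a$ extends from $\Omega$ to an isometric embedding $a\mapsto\nu_a$ of $M^*$ into $\mathcal P_2(M)$.

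By continuity, $p_\#\nu_a=\delta_a$ for all $a$, which gives (A1). Property (A3) is the disintegration formula. An optimal coupling $(X,Y)$ of $\nu_a$ and $\nu_b$ exists [V, Theorem 4.1]. It satisfies $d(X,Y)\ge d^*(a,b)$ and $\mathbb E\,d(X,Y)^2=d^*(a,b)^2$, which gives (A2).

In particular, any two leaves contain a closest pair, so $M^*$ is geodesic. Completeness follows as in §4.2, lifting sequences with summable errors. Section 3 now applies word for word. ∎

This recovers [GKMS, Theorem 8.8 and Corollary 8.10]. It does not need the extra Sobolev hypotheses imposed there in the RCD(K,∞) case, which were first removed in [Ka].

## References

- [AG] L. Ambrosio and N. Gigli, *A user's guide to optimal transport*, in Modelling and Optimisation of Flows on Networks, Lecture Notes in Math. 2062, Springer, 2013. Numbering follows the authors' preprint.
- [BR] S. Borza and L. Rizzi, *Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures*, arXiv:2505.09681.
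- [GKMS] F. Galaz-García, M. Kell, A. Mondino and G. Sosa, *On quotients of spaces with Ricci curvature bounded below*, J. Funct. Anal. 275 (2018); arXiv:1704.05428.
- [GRS] N. Gigli, T. Rajala and K.-T. Sturm, *Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below*, J. Geom. Anal. 26 (2016).
- [Ka] D. Kazukawa, *Convergence of energy functionals and stability of lower bounds of Ricci curvature via metric measure foliation*, arXiv:1804.00407.
- [Ku] K. Kuwada, *Duality on gradient estimates and Wasserstein controls*, J. Funct. Anal. 258 (2010).
- [Lo] J. Lott, *Some geometric properties of the Bakry–Émery–Ricci tensor*, Comment. Math. Helv. 78 (2003).
- [LV] J. Lott and C. Villani, *Ricci curvature for metric-measure spaces via optimal transport*, Ann. of Math. 169 (2009); arXiv:math/0412127.
- [Mo] A. Moameni, *Invariance properties of the Monge–Kantorovich mass transport problem*, arXiv:1311.7051.
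- [SF] *Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition*, preprint, 2026, arXiv:2612.07494.
- [V] C. Villani, *Optimal Transport: Old and New*, Grundlehren Math. Wiss. 338, Springer, 2009.
- [Za] D. Zaev, *On the Monge–Kantorovich problem with additional linear constraints*, arXiv:1404.4962.
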